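\documentclass[a4paper,11pt]{amsart}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\DiffS}{\mathrm{Diff}(\mathbb{S}^{1})}
\newcommand{\VectS}{\mathrm{Vect}(\mathbb{S}^{1})}
\newcommand{\VectSstar}{\mathrm{Vect}^{*}(\mathbb{S}^{1})}
\newcommand{\CS}{\mathrm{C}^{\infty}(\mathbb{S}^{1})}

\begin{document}

\title[Linear symmetries and integrability]{Linear symmetries and integrability of Sobolev metrics on the diffeomorphism group of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Constantin and Kolev: the Euler vector field of the $H^k$ metric on $\DiffS$ is bi-Hamiltonian for a modified Lie-Poisson structure exactly when $k=0$ or $k=1$. The second structure turns the energy into a linear symmetry, whose eigenvalues must double when the frequency doubles, while for $k\ge 2$ they are bounded.
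\end{abstract}

\maketitle

\section{Introduction}

Since the work of Arnold \cite{Arn66}, many equations of fluid mechanics have been read as geodesic equations of right-invariant metrics on groups of diffeomorphisms. Invariance reduces the geodesic flow to a vector field on the dual of the Lie algebra, the Euler vector field, which is generated by the kinetic energy through the Lie-Poisson bracket. If a second, compatible bracket generates the same field, one calls it bi-Hamiltonian, and this is a standard source of conservation laws. On the group $\DiffS$, the $H^k$ inner product leads to an Euler vector field $X_k$, and the natural candidates for a second bracket come from the $2$-cocycles of the Lie algebra. Constantin and Kolev \cite{CK06} proved that a suitable cocycle exists if and only if $k\in\{0,1\}$. An analogous result holds on the Virasoro group \cite{CKL06}, and inertia operators with constant coefficients are treated in \cite{Kol07}.

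Both \cite{CK06} and \cite{Kol07} start from the fact that $dX(m)\circ K$ is a symmetric operator whenever $X$ is Hamiltonian for the cocycle $K$. In \cite{CK06}, a high-frequency expansion of the skew part of this operator shows that $K$ has constant coefficients. A trilinear form is then computed on triples of exponentials, and two cases are distinguished. In this paper we replace these computations by Noether's theorem. The energy is conserved and quadratic, so through $K$ it generates a \emph{linear} vector field commuting with $X_k$. We obtain the theorem by evaluating this one commutation relation at $m=1$ and at $m=e^{inx}$.

\section{Preliminaries}

This section recalls the setting of \cite{CK06} and the form of Noether's theorem that we need. Let $\Circle=\Real/2\pi\mathbb{Z}$ and $D=\partial_x$. The Lie algebra $\VectS$, with bracket $[u,v]=uv_x-u_xv$, and its regular dual $\VectSstar$ are both identified with $\CS$, the pairing being
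\begin{equation*}
    \langle u,m\rangle=\int_{\Circle}um\,dx .
\end{equation*}
A smooth function $f$ on $\VectSstar$ is \emph{regular} if $df(m)M=\langle\delta f(m),M\rangle$ for some smooth map $\delta f:\CS\to\CS$.

\begin{definition}
A family of skew-symmetric operators $P(m)$ is a \emph{Poisson structure} if the bracket
\begin{equation*}
    \{f,g\}(m)=\langle\delta f(m),P(m)\,\delta g(m)\rangle
\end{equation*}
takes regular functions to regular functions and obeys the Jacobi identity. A vector field is \emph{Hamiltonian} for $P$ if it equals $P\,\delta f$ with $f$ regular.
\end{definition}

The \emph{canonical Lie-Poisson structure} is $J(m)=mD+Dm$. A \emph{cocycle} is a skew-symmetric operator $K$ on $\CS$, independent of $m$, such that
\begin{equation*}
    \langle[u,v],Kw\rangle+\langle[v,w],Ku\rangle+\langle[w,u],Kv\rangle=0 .
\end{equation*}
As in \cite{CK06}, we use the description going back to Gelfand and Fuks \cite{GF68}: the cocycles are the operators\footnote{Here is the standard argument, which does not presuppose that $K$ is a differential operator. Since $\langle 1,K1\rangle=0$, we have $K1=m_0'$ with $m_0$ periodic. Subtracting the cocycle $J(m_0)$, we may assume $K1=0$. The cocycle identity with $w=1$ then reads $KD=DK$, so $Ke^{inx}=i\kappa_ne^{inx}$ with $\kappa_n$ real and odd in $n$. On $(e^{ix},e^{inx},e^{-i(n+1)x})$ it reads $(n-1)\kappa_{n+1}=(n+2)\kappa_n-(2n+1)\kappa_1$. Hence $\kappa_1$ and $\kappa_2$ determine $K$. As $n$ and $n^3$ are solutions, $K$ is a linear combination of $D=J(1/2)$ and $D^3$.}
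\begin{equation}\label{equ:K}
    K=m_0D+Dm_0+\beta D^3,\qquad m_0\in\CS,\quad\beta\in\Real .
\end{equation}
A cocycle $K\neq0$ provides two new Poisson structures compatible with $J$, namely the \emph{modified Lie-Poisson structure} $J+K$ and its constant part $K$. The proof in \cite{CK06} takes $K$ as the second structure. We cover both choices by writing
\begin{equation*}
    P=\varepsilon J+K,\qquad\varepsilon\in\{0,1\}.
\end{equation*}

The next statement is classical (see \cite{Olv93}, Chapters 6 and 7). It says that a conserved quantity generates a symmetry.

\begin{proposition}[Noether]\label{prop:Noether}
Let $f,h$ be regular functions, $X=P\,\delta f$ and $Z=P\,\delta h$. If $\langle\delta h,X\rangle=0$, then $X$ and $Z$ commute:
\begin{equation*}
    dZ(m)\,X(m)=dX(m)\,Z(m)\qquad\text{for all } m .
\end{equation*}
\end{proposition}

\begin{proof}
Fix $w\in\CS$ and let $\ell(m)=\langle w,m\rangle$. By hypothesis $\{h,f\}=0$, so the Jacobi identity reduces to $\{\{\ell,h\},f\}=\{\{\ell,f\},h\}$. Since $\{g,f\}=dg\cdot X$ and $\{g,h\}=dg\cdot Z$ for every regular $g$, this reads $\langle w,dZ\cdot X\rangle=\langle w,dX\cdot Z\rangle$, and $w$ is arbitrary.
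\end{proof}

\section{Bi-Hamiltonian Euler vector fields on $\VectSstar$}

For an integer $k\ge0$, the $H^k$ inner product is $\langle A_ku,v\rangle$, where
\begin{equation*}
    A_k=1-D^2+\dots+(-1)^kD^{2k}.
\end{equation*}
This symmetric isomorphism of $\CS$ acts on $e_n=e^{inx}$ by
\begin{equation*}
    A_ke_n=a_ne_n,\qquad a_n=1+n^2+\dots+n^{2k}.
\end{equation*}
Write $u=A_k^{-1}m$. The energy $h_k(m)=\frac12\langle u,m\rangle$ has gradient $\delta h_k=u$, and the Euler vector field is
\begin{equation*}
    X_k(m)=J(m)u=2mu_x+m_xu .
\end{equation*}
It is Hamiltonian for $J$ by construction, so it is bi-Hamiltonian as soon as it is Hamiltonian for the second structure.

\begin{theorem}[Constantin and Kolev]\label{thm:main}
Fix $\varepsilon\in\{0,1\}$. There is a cocycle $K\neq0$ such that $X_k$ is Hamiltonian for $\varepsilon J+K$ if and only if $k\in\{0,1\}$.
\end{theorem}

\begin{proof}
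Suppose that $X_k$ is Hamiltonian for $P=\varepsilon J+K$. The energy is conserved, since $\langle u,J(m)u\rangle=0$. By Proposition~\ref{prop:Noether}, $X_k$ commutes with $P\,\delta h_k=\varepsilon X_k+KA_k^{-1}m$. It also commutes with itself, hence with the linear vector field $Y=KA_k^{-1}$:
\begin{equation}\label{equ:symmetry}
    Y\,X_k(m)=dX_k(m)\,Ym .
\end{equation}
Both sides are quadratic in $m$, so \eqref{equ:symmetry} extends by polarization to complex-valued $m$.

Take $m=1$. We have $X_k(1)=0$, $Y1=m_0'$ and $dX_k(1)=(1+2A_k^{-1})D$, so that
\begin{equation*}
    (1+2A_k^{-1})\,m_0''=0 .
\end{equation*}
The Fourier multipliers $1+2/a_n$ are positive. Therefore $m_0''=0$, and the periodic function $m_0$ is constant. It follows that
\begin{equation*}
    Ye_n=\lambda_ne_n,\qquad\lambda_n=i\,\frac{2m_0n-\beta n^3}{a_n}.
\end{equation*}

Take $m=e_n$ with $n\ge1$. Then $X_k(e_n)=(3in/a_n)\,e_{2n}\neq0$, and $dX_k(e_n)\,e_n=2X_k(e_n)$ because $X_k$ is quadratic. Thus \eqref{equ:symmetry} becomes
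\begin{equation}\label{equ:doubling}
    \lambda_{2n}=2\lambda_n .
\end{equation}
If $k\ge2$, then $a_n\ge n^4$ and the sequence $(\lambda_n)$ is bounded. Since $\lambda_{2^jn}=2^j\lambda_n$ for all $j\ge0$, every $\lambda_n$ vanishes. Hence $m_0=\beta=0$, that is, $K=0$.

Conversely, let $k\in\{0,1\}$, so that $A_k=1-kD^2$. We verify the known second structure \cite{CH93,CK06,FF81}. The operator $K=DA_k$ has the form \eqref{equ:K}, with $m_0=\frac12$ and $\beta=-k$. For $\varepsilon=0$, take $f(m)=\frac12\int_{\Circle}(u^3+kuu_x^2)\,dx$. Then $\delta f=A_k^{-1}\big(\frac32u^2-\frac k2u_x^2-kuu_{xx}\big)$ and
\begin{equation*}
    K\,\delta f=3uu_x-k(2u_xu_{xx}+uu_{xxx})=X_k(m).
\end{equation*}
For $\varepsilon=1$, take $f(m)=h_k(m)-\langle1,m\rangle$. Since $Ku=m_x=J(m)1$ and $K1=0$, we get $(J+K)\,\delta f=(J+K)(u-1)=X_k(m)$.
\end{proof}

\begin{remark}
The plan of looking first at $m=1$ and then at exponentials is taken from \cite{CK06}, and \eqref{equ:doubling} is equivalent to the relation reached there with the frequencies $(n,-2n,n)$. Our contribution is the use of \eqref{equ:symmetry}, which reduces each step to a substitution. Escher and Seiler \cite{ES10} insert a constant and a single exponential into a different quadratic identity in their study of the $b$-equation. Reading commutation relations on Fourier symbols is the principle of the symbolic approach to symmetries, see \cite{MN02}.
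\end{remark}

\begin{remark}
The derivation of \eqref{equ:doubling} applies unchanged to the inertia operator $(1-D^2)^s$, $s\in\Real$, for which $a_n=(1+n^2)^s$. If $K\ne0$, the ratio $\lambda_{2n}/\lambda_n$ tends to $2^{3-2s}$ when $\beta\neq0$ and to $2^{1-2s}$ when $\beta=0$. So $s\in\{0,1\}$, and fractional orders give no further example.
\end{remark}

\section{Conclusion}

A cocycle $K$ that makes $X_k$ bi-Hamiltonian yields the linear symmetry $KA_k^{-1}$ of the geodesic equation $m_t+X_k(m)=0$. For $k=0$ this is the inviscid Burgers equation
\begin{equation*}
    u_t+3uu_x=0,
\end{equation*}
and for $k=1$ it is the Camassa-Holm equation \cite{CH93}
\begin{equation*}
    u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx}.
\end{equation*}
In both cases the cocycle $K=DA_k$ gives the symmetry $D$, which generates the rotations of the circle. For $k\ge2$ the order of $A_k$ exceeds that of every cocycle. The operator $KA_k^{-1}$ is then bounded on $L^2$, and unless it vanishes it cannot follow the doubling of frequencies produced by the quadratic nonlinearity.

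\end{document}
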